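\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\ach}{\mathop{\rm arccosh}\nolimits_+}
\begin{document}

\title{Statistical properties of the correlation-induced localization-delocalization transition at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting distributions of the transmission, the conductance, the resistance and the Lyapunov exponent are derived at every energy for a chain whose logarithmic hopping amplitudes, or site energies, follow a fractional Brownian landscape of fixed variance. Exact distributions were known only for hopping disorder at $E=0$, where their functional form is the same for all Hurst exponents $H$. We prove that this invariance fails at every other energy. In a chain of length $N$ with no classically forbidden region, one explicit functional $\Lambda$ of the landscape controls transport. For $H<1/2$, $-N^{2H-1}\ln T$ tends to the random variable $\Lambda$. At $H=1/2$ the resistance follows the Gertsenshtein--Vasil'ev law with random parameter $\Lambda$. For $H>1/2$ it is exponentially distributed with mean $\Lambda N^{1-2H}$. The remaining samples have a positive Lyapunov exponent for every $H$. The results hold for any disorder strength.
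\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder, however weak, localizes the electrons of a one-dimensional chain \cite{Anderson,Mott}. Chiral symmetry makes the band center of a chain with off-diagonal disorder exceptional: there $-\ln T$ grows as $\sqrt N$ rather than as the length $N$ \cite{Soukoulis}. In both cases the resistance $\rho=(1-T)/T$ fluctuates too strongly to be described by its mean \cite{ATAF}. For weak stationary disorder its distribution is the one-parameter law of Gertsenshtein and Vasil'ev \cite{GV,Abrikosov}. The corresponding scaling limit on the lattice is rigorous for independent site energies \cite{KVV}. For weak correlated disorder, the inverse localization length is proportional to the power spectrum at twice the wave number \cite{IK,IKM}.

De Moura and Lyra \cite{dML} considered self-affine site energies with spectral exponent $\alpha=2H+1$, normalized to a fixed variance. They found numerically a band of extended states for $H>1/2$. The normalization is essential \cite{Kantelhardt}, and scaling arguments give a localization length proportional to $N^{2H}$ \cite{Russ}. Garc\'ia-Garc\'ia and Cuevas \cite{GGC} numerically identified the H\"older exponent $1/2$ as the threshold for metallic states. Santos Pires {\it et al.} \cite{Pires} located the divergence of the localization length at $\alpha=1$, and gave numerical support for $\langle\ln T\rangle\propto-N^{1-2H}$ beyond that point. The interpretation of the transition is still being studied numerically \cite{Hetenyi}. For self-affine potentials without normalization, Luck \cite{Luck} analyzed semiclassical Lyapunov exponents that are not self-averaging.

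To our knowledge, exact distributions for the normalized models exist only for hopping disorder at $E=0$. Cheraghchi, Fazeli and Esfarjani \cite{CFE} established the transition at $H=1/2$ at that energy and studied nearby energies numerically. Cheraghchi and Fazeli \cite{CF} then calculated the transport distributions at $E=0$, and concluded that their functional form does not change at the transition. Both works use the fact that the transfer matrix at $E=0$ depends on a single Gaussian sum. No such reduction exists at $E\ne0$. Weak-disorder theory does not apply directly either, since the landscape varies by an amount of order one and determines the wave number at which it scatters.

In the present paper we solve the problem as $N\to\infty$ for all fixed energies, all $0<H<1$ and all disorder strengths, for both hopping and diagonal disorder. The exponent $1-2H$ anticipated in Refs.~\onlinecite{Russ,Pires} is proved for samples without a forbidden region, together with its exact sample-dependent coefficient and the full limit laws. These laws have three different forms for $H<1/2$, $H=1/2$ and $H>1/2$. The invariance found in Ref.~\onlinecite{CF} is therefore a property of the chiral point.

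Section II defines the model. Section III proves a limit theorem for the wave amplitude. Section IV converts it into the transmission distribution. Section V treats the conductance and the resistance, the effect of the leads, and the band center. Section VI gives the distribution of the Lyapunov exponent, and Section VII concludes.

\section{Correlated Hopping Disorder Model}

We consider the Schr\"odinger equation
\begin{equation}
t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+\varepsilon_n\psi_n=E\psi_n ,
\end{equation}
where $t_n=t(X_n)$, $\varepsilon_n=\varepsilon(X_n)$ and $X_n=X(n/N)$ for $0\le n\le N$. The hopping model has $t(y)=e^y$ and $\varepsilon=0$. The diagonal model has $t=1$ and $\varepsilon(y)=y$. The hopping model at $E=0$ is excluded until the end of Section V. The landscape is
\begin{equation}
X(x)=X_0+\sqrt2\,\sigma B(x),\qquad 0\le x\le1 ,
\end{equation}
where $B$ is fractional Brownian motion with $B(0)=0$ and $\langle[B(x)-B(x')]^2\rangle=|x-x'|^{2H}$. This is the normalization of Refs.~\onlinecite{CFE,CF}, with $\sigma=\sigma_{\ln t}$. We assume only that the offset $X_0$ has a probability density conditional on $B$.

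The assumption holds for an independent Gaussian offset of any nonzero variance. It also holds for the stationary ensemble of Refs.~\onlinecite{CFE,CF}, with covariance $\sigma^2(1-|x-x'|^{2H})$, whenever
\[
c_H=4^{-H}\pi^{-1/2}\,\Gamma(H+\tfrac12)\Gamma(1-H)<1 .
\]
This includes $0<H\le0.85$. Indeed, $c-|x-x'|^{2H}$ is a covariance on $[0,1]$ exactly when $c\ge c_H$ \cite{Gneiting}, so the stationary field contains an independent Gaussian constant of variance $\sigma^2(1-c_H)$. When $c_H>1$ the stationary ensemble does not exist.

The increments are $X_n-X_{n-1}=\delta\,\xi_n$, with $\delta=\sqrt2\sigma N^{-H}$. Here $\xi_n$ is a stationary Gaussian sequence of unit variance, with power spectrum \cite{Beran}
\begin{equation}
S(\omega)=4\sin(\pi H)\,\Gamma(2H+1)\sin^2\frac\omega2\sum_{j\in\mathbb Z}|\omega+2\pi j|^{-2H-1}.
\label{S}
\end{equation}
It is positive and real analytic on $(0,2\pi)$, $\ln S$ is integrable, and $S=1$ for $H=1/2$.

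The vectors $u_n=(\psi_n,t_{n-1}\psi_{n-1})$ satisfy
\begin{equation}
u_{n+1}=M(X_n)u_n,\qquad
M(y)=\begin{pmatrix}(E-\varepsilon)/t&-1/t\\ t&0\end{pmatrix}.
\end{equation}
Let $J$ be the open interval of $y$ on which $|E-\varepsilon(y)|<2t(y)$. On $J$ define $k(y)\in(0,\pi)$ by $2t\cos k=E-\varepsilon$. We call a sample {\it open} if $X(x)\in J$ for all $x$, and {\it blocked} otherwise. The set of open samples is denoted by $\mathcal A$.

For $y\in J$ put $\zeta=te^{ik}$ and $\ell_y(u)=(\zeta u^{(1)}-u^{(2)})/\sqrt{\im\zeta}$. Direct substitution gives $\ell_y(M(y)u)=e^{ik}\ell_y(u)$. Thus $\ell_y$ and its conjugate are the flux-normalized amplitudes of the two plane waves in a uniform medium. For a second value $\tilde y$, with $\tilde\zeta=\zeta(\tilde y)$, we have $\ell_{\tilde y}=p\,\ell_y+q\,\bar\ell_y$, where
\begin{equation}
p(y,\tilde y)=\frac{\tilde\zeta-\bar\zeta}{2i\sqrt{\im\zeta\,\im\tilde\zeta}},\qquad
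q(y,\tilde y)=\frac{\zeta-\tilde\zeta}{2i\sqrt{\im\zeta\,\im\tilde\zeta}},\qquad |p|^2-|q|^2=1 .
\end{equation}
For a real solution in an open sample, $v_n=\ell_{X_n}(u_{n+1})$ therefore obeys the exact recursion
\begin{equation}
v_n=e^{ik(X_n)}\left[p(X_{n-1},X_n)\,v_{n-1}+q(X_{n-1},X_n)\,\bar v_{n-1}\right].
\label{rec}
\end{equation}
We attach matched leads, which continue the end values $X_0$ and $X_N$. If a lead carries no wave we set $T=0$. Fixed leads are treated in Section V. Iterating Eq.~(\ref{rec}) gives $v_N=p_{\rm tot}v_0+q_{\rm tot}\bar v_0$, with $T=|p_{\rm tot}|^{-2}$ and $\rho=|q_{\rm tot}|^2$. It is convenient to define $D\ge0$ by
\begin{equation}
\rho=\sinh^2(D/2),\qquad T=\cosh^{-2}(D/2).
\end{equation}

A small step $\Delta=\tilde y-y$ has the reflection amplitude
\begin{equation}
\mu=q/p=\beta(y)\Delta+\beta_2(y)\Delta^2+O(\Delta^3),\qquad \beta=\frac{i\zeta'}{2\im\zeta}.
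\end{equation}
One finds $|\beta|=1/(2\sin^2k)$ for the hopping model and $|\beta|=1/(4\sin^2k)$ for the diagonal model. The functional that controls open samples is
\begin{equation}
\Lambda=2\sigma^2\int_0^1|\beta|^2S(2k)\,dx
=\frac{\sigma^2}{c}\int_0^1\frac{S\big(2k(X(x))\big)}{\sin^4k(X(x))}\,dx ,
\label{Lambda}
\end{equation}
with $c=2$ for hopping disorder and $c=8$ for diagonal disorder. Up to normalization, the integrand is the perturbative rate of Ref.~\onlinecite{IK} at the local wave number.

We write $W_N\Rightarrow W$ if $\langle\Psi f(W_N)\rangle\to\langle\Psi f(W)\rangle$ for every bounded continuous $f$ and every bounded measurable $\Psi(X)$ vanishing outside $\mathcal A$. This is stable convergence \cite{Aldous}. It gives the limit law within any fixed subensemble of open landscapes that has positive probability. The symbols $\mathcal N$ and $\mathcal E$ denote a standard normal variable and a unit-mean exponential variable, both independent of $X$.

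\section{Amplitude Distribution at $E\neq0$}

Let $Y_n=\ln|v_n/v_0|^2$. This section proves that, for every fixed phase of $v_0$ and every $0<H<1$,
\begin{equation}
Y_N=N^{1-2H}\Lambda_N+N^{1/2-H}W_N,\qquad
\Lambda_N\to\Lambda\ \text{ in probability on }\mathcal A,\qquad
W_N\Rightarrow\sqrt{2\Lambda}\,\mathcal N .
\label{main}
\end{equation}
For the diagonal model $E=0$ is allowed. The proof combines a phase-amplitude expansion \cite{PF} with a martingale corrector \cite{Gordin,PS}, as in diffusion approximations for layered media \cite{FGPS,Gomez}. The additional difficulty here is that the frequency in the corrector is set by the noise itself.

Two reductions come first. We may take $X_0$ to be constant. The general case follows by inserting the conditional density of $X_0$ as an integrable weight, integrating over $X_0$, and using dominated convergence.

We may also restrict to paths with values in a compact interval $K\subset J$, because such sets exhaust $\mathcal A$. In the diagonal model we take $E$ in the interior of $K$. Replace $M(y)$ by $M(\kappa(y))$, where $\kappa:\mathbb R\to J$ is smooth, nondecreasing, equal to the identity on $K$, and constant outside a compact set. This changes nothing for the paths considered. All coefficients now have bounded derivatives, $|\mu|$ stays away from $1$, and
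\[
z(y)=e^{-2ik(y)}
\]
stays away from $1$. The equation $z(y)^2=1$ has no solution in the hopping model, and only the solution $y=E$ in the diagonal model. The path almost surely spends zero time at that level. Below, $O(\delta^j)$ denotes a random variable whose $L^r$ norms are at most $C_r\delta^j$ for all finite $r$, uniformly in $n$.

{\it Expansion.} Let $\chi_n=\bar v_n/v_n$. Equation (\ref{rec}) gives
\begin{equation}
Y_n-Y_{n-1}=\ln\frac{|1+\mu\chi_{n-1}|^2}{1-|\mu|^2},\qquad
\chi_n=z(X_n)\,\frac{\bar p}{p}\,\frac{\chi_{n-1}+\bar\mu}{1+\mu\chi_{n-1}} .
\end{equation}
Write $\chi=\chi_{n-1}$ and evaluate all coefficients at $X_{n-1}$. Taylor's formula yields
\begin{align}
Y_n-Y_{n-1}&=2\delta\xi_n\re(\beta\chi)+\delta^2\xi_n^2\re\left(|\beta|^2+2\beta_2\chi-\beta^2\chi^2\right)+O(\delta^3),\label{Yexp}\\
\chi_n&=z\left[\chi+\delta\xi_n\left(i\vartheta\chi+\bar\beta-\beta\chi^2\right)\right]+O(\delta^2),\label{chiexp}
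\end{align}
where $\vartheta(y)$ is a smooth real function. The first term of Eq.~(\ref{Yexp}) does not have zero mean, because $\xi_n$ is correlated with the past.

{\it Removal of the correlations.} Extend $\xi_n$ to all integers $n$. Since $\ln S$ is integrable, the Kolmogorov--Szeg\H o factorization gives $\xi_n=\sum_{j\ge0}a_j\eta_{n-j}$, with independent standard normal $\eta_n$ and
\begin{equation}
a(w)=\sum_{j\ge0}a_jw^j=\exp\left[\frac1{4\pi}\int_0^{2\pi}\frac{e^{i\omega}+w}{e^{i\omega}-w}\ln S(\omega)\,d\omega\right],\qquad |a(e^{i\omega})|^2=S(\omega).
\end{equation}
As $\ln S$ is analytic on $(0,2\pi)$, deforming the contour continues $a$ analytically across the unit circle away from $w=1$. For $z\ne1$ on or close to the circle, define
\begin{equation}
\frac{a(w)-a(z)}{w-z}=\sum_{j\ge0}\tilde a_j(z)w^j,\qquad U_n(z)=\sum_{j\ge0}\tilde a_j(z)\eta_{n-j}.
\end{equation}
The quotient is analytic in $z$. For $|w|<1$ it is bounded by $C(1+|a(w)|)$, locally uniformly in $z$. Its coefficients are therefore square summable, and $U_n(z)$ is a Gaussian field analytic in $z$. By Cauchy's formula, the maximum of any of its derivatives over a closed arc avoiding $1$ has finite moments of all orders.

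Comparing coefficients gives, simultaneously for all such $z$,
\begin{equation}
\xi_n+zU_n(z)=a(z)\eta_n+U_{n-1}(z).
\label{BN}
\end{equation}
Take the mean square modulus of both sides at a fixed $z=e^{-2ik}$. Since $U_n$ is stationary and $\eta_n$ is independent of $U_{n-1}$,
\begin{equation}
\re\left\langle\xi_n^2+2z\xi_nU_n(z)\right\rangle=S(2k).
\label{mean}
\end{equation}

Now put
\[
b(y)=\beta(y)\,a(z(y)),\qquad G_n(y)=\beta(y)\,U_n(z(y)),\qquad C_n=G_n(X_n)\chi_n .
\]
Equation (\ref{BN}) at $z=z(X_{n-1})$ reads $\beta\chi\xi_n=b\chi\eta_n+C_{n-1}-zG_n\chi$. Expanding $C_n$ about $X_{n-1}$ with Eq.~(\ref{chiexp}), we obtain
\begin{equation}
\beta\chi\xi_n=b\chi\eta_n+C_{n-1}-C_n+\delta\xi_nz\left[|\beta|^2U_n+(G_n'+i\vartheta G_n)\chi-\beta G_n\chi^2\right]+O(\delta^2).
\label{corr}
\end{equation}
Insert this into Eq.~(\ref{Yexp}) and sum over $n$. The terms $C_n$ telescope, which leaves
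\begin{equation}
Y_N=N^{-H}\sum_{n=1}^Nh_{n-1}\eta_n+\delta^2\re\sum_{n=1}^N\sum_{m=0}^2Q^{(m)}_n(X_{n-1})\chi_{n-1}^m+O(\delta)+O(N\delta^3).
\label{decomp}
\end{equation}
Here $h_n=2\sqrt2\,\sigma\re[b(X_n)\chi_n]$ is bounded and depends only on $\eta_j$ with $j\le n$, and
\begin{equation}
Q_n^{(0)}=|\beta|^2(\xi_n^2+2z\xi_nU_n),\quad
Q_n^{(1)}=2\beta_2\xi_n^2+2z\xi_n(G_n'+i\vartheta G_n),\quad
Q_n^{(2)}=-\beta^2\xi_n^2-2z\beta\xi_nG_n .
\end{equation}

{\it Averaging.} Let $Q_n(y)$ be any of these stationary fields, or a smooth deterministic function of compact support. We claim that, in probability,
\begin{equation}
\frac1N\sum_{n=1}^NQ_n(X_{n-1})\chi_{n-1}^m\longrightarrow
\begin{cases}\int_0^1\bar Q(X(x))\,dx,&m=0,\\ 0,&m=1,2,\end{cases}
\label{avg}
\end{equation}
where $\bar Q(y)=\langle Q_n(y)\rangle$. Divide the sum into blocks $n=l+1,\dots,l+L$ of fixed length $L$. Within a block, $X_{l+j}=X_l+O(\delta)$ and $\chi_{l+j}=z(X_l)^j\chi_l+O(\delta)$, with constants depending on $L$. Up to $O(\delta)$, the block average is thus
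\[
\chi_l^m\,\frac1L\sum_{j=1}^LQ_{l+j}(X_l)\,z(X_l)^{m(j-1)} .
\]

The contribution of $Q-\bar Q$ has mean absolute value at most
\begin{equation}
e_L=\Big\langle\max_{y,\,|w|=1}\Big|\frac1L\sum_{j=1}^L[Q_j(y)-\bar Q(y)]\,w^j\Big|\Big\rangle .
\end{equation}
Taking the maximum makes the dependence of $X_l$ on the noise irrelevant. We show that $e_L\to0$. The fields have compact support in $y$, and $\max_y|Q_j'|$ is integrable. A finite net therefore reduces the problem to one value of $y$. By approximation in $L^1$, we may then replace $Q_j-\bar Q$ by a bounded centered stationary sequence $f_j$ depending only on $\eta_{j-R},\dots,\eta_j$. For every $|w|=1$,
\[
\Big|\sum_jf_jw^j\Big|^2\le\sum_{|r|<L}\Big|\sum_jf_{j+r}\bar f_j\Big| .
\]
For $|r|>R$ the inner sum has mean zero and variance $O(L)$, uniformly in $r$. The right side thus has mean $O(L^{3/2})=o(L^2)$, as required.

For $m=0$, the contribution of $\bar Q$ is a Riemann sum. For $m=1,2$ it contains a geometric series, and its upper limit as $N\to\infty$ is at most
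\[
C\int_0^1\min\left\{1,\frac{2}{L\,|1-z(X(x))^m|}\right\}dx .
\]
This vanishes as $L\to\infty$, since $z(X(x))^m\ne1$ for almost every $x$. Equation (\ref{avg}) follows.

By Eqs.~(\ref{mean}) and (\ref{avg}), the second and fourth terms of Eq.~(\ref{decomp}) add up to $N^{1-2H}\Lambda_N$ with $\Lambda_N\to\Lambda$. The third term is negligible on the scale $N^{1/2-H}$. We may therefore take $W_N=N^{-1/2}\sum_nh_{n-1}\eta_n$. Since $h_n^2=4\sigma^2[|b|^2+\re(b^2\chi_n^2)]$, Eq.~(\ref{avg}) also gives $N^{-1}\sum_nh_{n-1}^2\to2\Lambda$.

{\it Gaussian limit.} It remains to show that $W_N$ becomes Gaussian conditional on the landscape, although both are built from the same noise. Fix a finite linear combination $\mathcal B=\sum_i\lambda_iB(x_i)$. Rounding the $x_i$ down to multiples of $1/N$ gives $\mathcal B_N=\sum_{j\le N}c_j\eta_j$, with deterministic $c_j$ and $\mathcal B_N\to\mathcal B$ in mean square. Shifting the noise by one site changes $\mathcal B_N$ by $O(N^{-H})$. Hence, with $c_j=0$ for $j>N$,
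\begin{equation}
\sum_jc_j^2\to\langle\mathcal B^2\rangle,\qquad\sum_j(c_j-c_{j-1})^2=O(N^{-2H}).
\end{equation}
The bounded sequence $s_j=b(X_j)\chi_j/[z(X_j)-1]$ satisfies $s_j-s_{j-1}=b(X_{j-1})\chi_{j-1}+O(\delta)$. Summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}
N^{-1/2}\Big|\sum_{j=1}^Nc_jh_{j-1}\Big|\le CN^{-1/2}\max_j|c_j|+C\Big[\sum_j(c_j-c_{j-1})^2\Big]^{1/2}+O(\delta)\to0 .
\label{cross}
\end{equation}

For real $\tau$, let $g_j=c_j+\tau N^{-1/2}h_{j-1}$ for $1\le j\le N$, and $g_j=c_j$ for $j\le0$. Each $g_j$ is determined by the earlier $\eta$'s, and $\sum_jg_j^2$ is bounded by a constant. Integrating over $\eta_N,\eta_{N-1},\dots$ in turn gives
\[
\Big\langle\exp\Big(i\sum_jg_j\eta_j+\tfrac12\sum_jg_j^2\Big)\Big\rangle=1 .
\]
By Eq.~(\ref{cross}), $\sum_jg_j^2\to\langle\mathcal B^2\rangle+2\tau^2\Lambda$ in probability. Therefore
\begin{equation}
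\left\langle e^{i\mathcal B}\,e^{i\tau W_N+\tau^2\Lambda}\right\rangle\to e^{-\langle\mathcal B^2\rangle/2}=\left\langle e^{i\mathcal B}\right\rangle .
\end{equation}
The functions $e^{i\mathcal B}$ span a dense subspace of the integrable functions of the landscape, and the second factor is uniformly bounded. We may thus replace $e^{i\mathcal B}$ by $\Psi e^{-\tau^2\Lambda}$ for any integrable $\Psi$. This gives $\langle\Psi e^{i\tau W_N}\rangle\to\langle\Psi e^{-\tau^2\Lambda}\rangle$ and completes the proof of Eq.~(\ref{main}).

\section{Transmission Distribution at $E\neq0$}

Choose the phase of $v_0$ uniformly and independently of the sample. Equation (\ref{main}) remains true, and
\begin{equation}
e^{Y_N}=\cosh D+\sinh D\cos\phi=e^D\cos^2\frac\phi2+e^{-D}\sin^2\frac\phi2 ,
\label{YD}
\end{equation}
where $\phi$ is uniform and independent of the sample. All three transmission laws follow from this identity. In deriving them we average with an arbitrary normalized weight $\Psi\ge0$ supported in $\mathcal A$.

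In the insulating regime, Eq.~(\ref{YD}) gives $0\le D-Y_N\le-\ln\cos^2(\phi/2)$. Also $0\le D+\ln T\le\ln4$. Thus $-\ln T$ and $Y_N$ differ by a quantity bounded in probability, and on $\mathcal A$
\begin{equation}
\boxed{\,-N^{2H-1}\ln T\to\Lambda\quad\text{in probability},\qquad H<1/2 .\,}
\label{ins}
\end{equation}

The limit is not self-averaging. In the hopping model, Eq.~(\ref{S}) shows that $S(2k)/\sin^4k$ is a product of two positive, strictly convex functions symmetric about $k=\pi/2$. It therefore increases strictly with $|k-\pi/2|=\arcsin(|E|e^{-y}/2)$. At fixed $B$, $\Lambda$ is then strictly decreasing in $X_0$. Its distribution has no atoms, and it lies above
\begin{equation}
\Lambda_0=\sigma^2S(\pi)/2>0 .
\end{equation}
In particular it is neither Gaussian nor semi-Gaussian.

For $H\ge1/2$ we first bound $D$. With probability $1/3$ we have $\cos\phi\ge1/2$, and then $Y_N\ge\ln(1+D/2)$. Consequently
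\begin{equation}
{\rm Prob}(D>d)\le3\,{\rm Prob}\big[Y_N\ge\ln(1+d/2)\big],
\label{tight}
\end{equation}
and Eq.~(\ref{main}) shows that $N^{H-1/2}D$ is bounded in probability.

In the metallic regime it follows that $Y_N=D\cos\phi+O(D^2)$, so $N^{H-1/2}D\cos\phi\Rightarrow\sqrt{2\Lambda}\,\mathcal N$. The planar vector $N^{H-1/2}De^{i\phi}$ is isotropic, so all its projections have this limit. By the Cram\'er--Wold theorem, it converges to a planar Gaussian with conditional variance $2\Lambda$ in each component. Since $1-T$ and $\rho$ are both asymptotic to $D^2/4$,
\begin{equation}
\boxed{\,N^{2H-1}(1-T)\Rightarrow\Lambda\mathcal E,\qquad N^{2H-1}\rho\Rightarrow\Lambda\mathcal E,\qquad H>1/2 .\,}
\label{met}
\end{equation}

At the critical point, $Y_N\Rightarrow Y=\Lambda+\sqrt{2\Lambda}\,\mathcal N$. Let $\mathcal P$ be any subsequential limit of the law of $D$. It has no atom at zero, because $Y$ has none. By Eq.~(\ref{YD}), the density of $Y$ is the Abel transform
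\begin{equation}
f_Y(y)=\frac{e^{y/2}}{\pi\sqrt2}\int_{D>|y|}\frac{\mathcal P(dD)}{\sqrt{\cosh D-\cosh y}} .
\end{equation}
Using $\int_r^s du/\sqrt{(u-r)(s-u)}=\pi$ with $u=\cosh y$, this inverts to
\begin{equation}
\mathcal P(D>d)=\sqrt2\int_d^\infty\frac{e^{-y/2}f_Y(y)\sinh y}{\sqrt{\cosh y-\cosh d}}\,dy .
\label{abel}
\end{equation}
The limit is therefore unique. The inversion is linear and $\Psi$ is arbitrary, so we may insert the conditional density $f_Y(y)=(4\pi\Lambda)^{-1/2}e^{-(y-\Lambda)^2/4\Lambda}$. Conditional on the landscape, the limit law is
\begin{equation}
\boxed{\,{\rm Prob}\left(T<\cosh^{-2}\frac d2\right)=\frac{e^{-\Lambda/4}}{\sqrt{2\pi\Lambda}}\int_d^\infty\frac{e^{-y^2/4\Lambda}\sinh y}{\sqrt{\cosh y-\cosh d}}\,dy,\qquad H=1/2 .\,}
\label{crit}
\end{equation}
This is the law of Refs.~\onlinecite{GV,Abrikosov}, with the ratio of length to mean free path replaced by the random variable (\ref{Lambda}).

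Section VI shows that $T\to0$ in probability for blocked samples. Let $P_{\mathcal A}$ be the probability that a sample is open. Since $T$ is bounded, its moments of order $n\ge1$ over the whole ensemble converge:
\begin{equation}
\lim_{N\to\infty}\langle T^n\rangle=
\begin{cases}
0,&H<1/2,\\[2pt]
\left\langle{\bf1}_{\mathcal A}\int_0^\infty(1+\rho)^{-n}R_\Lambda(\rho)\,d\rho\right\rangle,&H=1/2,\\[2pt]
P_{\mathcal A},&H>1/2 .
\end{cases}
\end{equation}
The density $R_\Lambda$ is given in Eq.~(\ref{R}) below. For $H>1/2$ the transmission becomes a two-valued variable, equal to $1$ with probability $P_{\mathcal A}$ and to $0$ otherwise.

In the hopping model, $P_{\mathcal A}={\rm Prob}[\min X>\ln(|E|/2)]$. For the stationary ensemble at $H=1/2$, $X/\sigma$ has the triangular covariance $1-|x|$, and Slepian's formula \cite{Slepian} gives
\begin{equation}
P_{\mathcal A}=\Phi(u)^2-\Phi'(u)\left[u\Phi(u)+\Phi'(u)\right],\qquad u=\sigma^{-1}\ln(2/|E|),
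\end{equation}
where $\Phi$ is the standard normal distribution function.

\section{Conductance and Resistance Distributions}

At $H=1/2$, differentiating Eq.~(\ref{crit}) gives the limiting resistance density conditional on the landscape,
\begin{equation}
R_\Lambda(\rho)=\frac{e^{-\Lambda/4}}{\sqrt{2\pi}\,\Lambda^{3/2}}\int_D^\infty\frac{y\,e^{-y^2/4\Lambda}}{\sqrt{\cosh y-\cosh D}}\,dy,\qquad\cosh D=1+2\rho .
\label{R}
\end{equation}
Averaging the $n$th power of Eq.~(\ref{YD}) over $\phi$ produces the Legendre polynomial $P_n(\cosh D)$. All moments of this limit law thus follow from
\[
\int_0^\infty P_n(1+2\rho)R_\Lambda(\rho)\,d\rho=e^{n(n+1)\Lambda}.
\]
The conductance $g=1/\rho$ has the conditional density $g^{-2}R_\Lambda(1/g)$. For $H>1/2$, Eq.~(\ref{met}) shows that $\tilde g=N^{1-2H}g$ has the limiting conditional density $\Lambda^{-1}\tilde g^{-2}e^{-1/(\Lambda\tilde g)}$. For $H<1/2$, Eq.~(\ref{ins}) gives $N^{2H-1}\ln g\to-\Lambda$.

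{\it Fixed leads.} Suppose now that $X_n=y_*\in J$ for $n<0$ and $n>N$. For example, $y_*=0$ gives clean leads with unit hopping when $|E|<2$. Define the contact parameters by
\[
\sinh(D_L/2)=|q(y_*,X(0))|,\qquad \sinh(D_R/2)=|q(X(1),y_*)| .
\]
A map $v\mapsto pv+q\bar v$ with parameter $D$ has norm $e^{D/2}$, and so does its inverse. The parameter $D'$ of the whole system therefore satisfies $|D'-D|\le D_L+D_R$. Hence Eq.~(\ref{ins}) is unchanged. For $H\ge1/2$ we show that
\begin{equation}
D'\Rightarrow D_L\oplus D_\infty\oplus D_R,\qquad
\cosh(D_1\oplus D_2)=\cosh D_1\cosh D_2+\sinh D_1\sinh D_2\cos\phi .
\label{leads}
\end{equation}
Each $\oplus$ uses a new independent uniform phase. The variable $D_\infty$ has the law (\ref{crit}) for $H=1/2$ and vanishes for $H>1/2$. Thus the random-phase composition rule of Ref.~\onlinecite{ATAF} becomes exact. For $H>1/2$ it gives a size-independent Fabry--P\'erot law set by the two contacts.

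To prove Eq.~(\ref{leads}), start with a uniform phase in the left lead. The total logarithmic growth is $Y_L+Y_N+Y_R$. Here $Y_L$ depends only on that phase and $X(0)$, while $Y_R$ has the form (\ref{YD}) with a phase determined by $\chi_N$ and $X(1)$. Suppose that, for each fixed $v_0$, $\chi_N$ becomes uniform and independent of $(X,Y_N)$. Then the sum has the same limit as for three scatterers joined with independent uniform phases. By Eq.~(\ref{abel}) this determines the law of $D'$.

It remains to prove this property of $\chi_N$. We use the reductions of Section III. Fix a small $x_0>0$, and put $N'=\lfloor(1-x_0)N\rfloor$ and $\Theta=\sum_{N'<n\le N}k(X_n)$. Equation (\ref{rec}) gives
\[
\ln(v_n/v_{n-1})=ik(X_n)+\Omega(X_n)-\Omega(X_{n-1})+\delta\beta\chi_{n-1}\xi_n+O(\delta^2),
\]
where $\Omega'(y)=\partial_{\tilde y}p(y,\tilde y)|_{\tilde y=y}$. Sum this over $N'<n\le N$, using Eq.~(\ref{corr}) and $N\delta^2\le2\sigma^2$. The result is $i\Theta$ plus an error of mean absolute value at most $C\sqrt{x_0}+o(1)$. For an integer $m\ne0$, the average $\langle\Psi e^{i\tau Y_N}\chi_N^m\rangle$ therefore differs by at most $C\sqrt{x_0}+o(1)$ from
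\[
I_N=\left\langle\Psi\,e^{i\tau Y_{N'}}\chi_{N'}^m\,e^{-2im\Theta}\right\rangle .
\]
By density we may take $\Psi$ bounded, continuous, and supported on paths with values in $K$.

Shift $X$ to $X+sf/N$, where $f\ge0$ is a nonzero smooth function supported in $(1-x_0,1)$. Such an $f$ lies in the Cameron--Martin space of $B$, so for fixed $s$ the shift changes the law by $o(1)$ in total variation. It leaves $v_{N'}$ unchanged and adds $s\,\Xi+o(1)$ to $\Theta$, where $\Xi=\int_0^1f(x)k'(X(x))\,dx$. On $K$ we have $k'=\cot k$ in the hopping model and $k'=1/(2\sin k)$ in the diagonal model. In both cases $k'$ has a fixed sign, so $\Xi\ne0$. Averaging over $0\le s\le s_1$ gives
\[
\limsup_{N\to\infty}|I_N|\le\big\langle|\Psi|\min\{1,(s_1|\Xi|)^{-1}\}\big\rangle .
\]
Letting $s_1\to\infty$ and then $x_0\to0$ completes the proof.

{\it The band center.} In the hopping model at $E=0$ we have $k=\pi/2$, $p=\cosh(\Delta/2)$ and $q=-\sinh(\Delta/2)$. Each step of Eq.~(\ref{rec}) multiplies the real and imaginary parts of $v$ by $e^{\mp\Delta/2}$, and then rotates $v$ by $\pi/2$. For every $N$, therefore,
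\begin{equation}
T=\cosh^{-2}F,\qquad F=\frac12\sum_{n=1}^N(-1)^n(X_n-X_{n-1}).
\label{E0}
\end{equation}
The variable $F$ is Gaussian, and Fej\'er's theorem gives $\langle F^2\rangle=[\Lambda_0+o(1)]N^{1-2H}$. A single family of distributions then describes all $H$, in agreement with Ref.~\onlinecite{CF}. The expression $T=e^{-2|F|}$ used there agrees with Eq.~(\ref{E0}) to logarithmic accuracy at large $|F|$.

Setting the two end values to zero turns $F$ into the alternating sum $\sum_{n=1}^{N-1}(-1)^nX_n$ of Refs.~\onlinecite{CFE,CF}. The two sums differ by $[X_0+(-1)^NX_N]/2$. The size-independent distribution found there for $H>1/2$ is thus produced by the contacts.

The limits $E\to0$ and $N\to\infty$ do not commute. As $E\to0$ we have $P_{\mathcal A}\to1$ and $\Lambda\to\Lambda_0$. For $H<1/2$, taking $N\to\infty$ first gives $-\ln T\simeq\Lambda_0N^{1-2H}$, whereas at $E=0$ this quantity is of order $N^{1/2-H}$. For $H>1/2$ the scaled resistance tends to $\Lambda_0\mathcal E$ in the first case and to $\Lambda_0\mathcal N^2$ in the second.

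\section{Lyapunov Exponent Distribution}

Let $\gamma_N=N^{-1}\ln\|M(X_N)\cdots M(X_1)\|$. When both leads carry waves, $-\ln T=2N\gamma_N+O(1)$. We show that for every fixed $E$ and every $H$, in probability,
\begin{equation}
\boxed{\,\gamma_N\to\gamma_\infty=\int_0^1\gamma(X(x))\,dx,\qquad\gamma(y)=\ach\frac{|E-\varepsilon(y)|}{2t(y)} .\,}
\label{LE}
\end{equation}
Here $\ach u={\rm arccosh}\,u$ for $u\ge1$ and is zero otherwise. This is the expected semiclassical expression; compare Ref.~\onlinecite{Luck}. The point to be proved is that resonant tunneling through the barriers of a rough landscape does not lower it.

For the upper bound, the Chebyshev formula for powers of a unimodular matrix gives $\|M(y)^L\|\le CLe^{L\gamma(y)}$, uniformly on compact sets of $y$. Since $X$ is uniformly continuous, a block of $L$ consecutive factors differs from some $M(X_l)^L$ by at most $1$ in norm when $N$ is large. Thus $\limsup\gamma_N\le\gamma_\infty+L^{-1}\ln(CL+1)$, and we let $L\to\infty$. For the hopping model at $E=0$ this already proves Eq.~(\ref{LE}).

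For the lower bound, take $u_1=(1,0)$. Let $\mathcal H_N$ be the Hamiltonian on sites $1,\dots,N$, and let $\nu_N$ be its normalized eigenvalue distribution. Since $\psi_{N+1}=\det(E-\mathcal H_N)/\prod_{n=1}^Nt_n$, we have Thouless's relation \cite{Thouless}
\begin{equation}
\gamma_N\ge\frac1N\ln|\psi_{N+1}|=\int\ln|E-E'|\,\nu_N(dE')-\frac1N\sum_{n=1}^N\ln t_n .
\label{Th}
\end{equation}
Fix the landscape. The supports of $\nu_N$ are uniformly bounded, and counting closed walks gives \cite{KMS,KVA}
\[
\frac1N{\rm Tr}\,\mathcal H_N^j\to\int_0^1dx\int_0^\pi\frac{dk}\pi\,\big[\varepsilon(X(x))+2t(X(x))\cos k\big]^j .
\]
Hence $\nu_N$ converges weakly to a mixture of arcsine laws. The map $E'\mapsto\ln|\cdot-E'|$ is continuous into $L^1$ of any bounded interval. Moreover,
\[
\int_0^\pi\frac{dk}\pi\ln|E-\varepsilon-2t\cos k|=\ln t+\gamma .
\]
The right side of Eq.~(\ref{Th}) therefore converges to $\gamma_\infty$ in $L^1_{\rm loc}(dE)$.

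Finally, adding $X_0$ to the landscape has the same effect on $\psi_{N+1}$ and $\gamma_\infty$ as changing the energy. The new energy is $Ee^{-X_0}$ in the hopping model and $E-X_0$ in the diagonal model. Conditional on $B$ it has a density. Convergence in $L^1_{\rm loc}(dE)$ thus implies convergence in probability at the given $E$, which proves Eq.~(\ref{LE}).

Given $B$, at most two values of $X_0$ make the path touch the edge of $J$ without leaving its closure. So $\gamma_\infty>0$ for almost every blocked sample. The limiting distribution of the Lyapunov exponent has an atom of weight $P_{\mathcal A}$ at zero, and the rest of its weight is at positive values. For open samples with $H<1/2$, Eq.~(\ref{ins}) gives the finer result
\begin{equation}
N^{2H}\gamma_N\to\Lambda/2 .
\end{equation}
Their localization length grows as $2N^{2H}/\Lambda$. It does not saturate, in contrast to the scaling form inferred from numerical data in Ref.~\onlinecite{CFE}.

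For Gaussian ensembles, the bound $0\le\gamma_N\le C(1+\max|X|)$ shows that all moments of $\gamma_N$ converge to those of $\gamma_\infty$. In the stationary hopping ensemble,
\begin{equation}
\lim_{N\to\infty}\langle\gamma_N\rangle=\int\frac{dy}{\sqrt{2\pi}\,\sigma}\,e^{-y^2/2\sigma^2}\ach\left(\tfrac12|E|e^{-y}\right).
\end{equation}
This is positive for every $E\ne0$ and independent of $H$, although it is extremely small when $\sigma\ll\ln(2/|E|)$. The limiting mean Lyapunov exponent therefore does not detect the transition.

In the same ensemble $\gamma_\infty$ is unbounded. With fixed leads it follows that $N^{-1}\ln\langle\rho\rangle\to\infty$ for $E\neq0$, even in the metallic regime. The mean resistance is dominated by blocked samples.

\section{Conclusion and discussion}

We have derived the large-$N$ transport distributions of a chain with normalized fractional Brownian disorder at every fixed energy, for both hopping and diagonal disorder. Blocked samples are insulating for all $H$, with the exponent (\ref{LE}). Open samples undergo a transition at $H=1/2$, described by Eqs.~(\ref{ins}), (\ref{crit}) and (\ref{met}). Its position does not depend on the energy, the disorder strength or the choice between matched and fixed leads. The form of the distribution changes at the transition, and a single form for all $H$ occurs only at the chiral point.

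For diagonal disorder, the results separate the two thresholds discussed in the literature. The Lyapunov exponent of an open sample tends to zero for every $H>0$, that is, for $1<\alpha<3$. Its transmission survives only for $H\ge1/2$, that is, for $\alpha\ge2$. This proves the picture of Ref.~\onlinecite{Pires} for the fractional Brownian ensemble.

The results concern a sequence of rescaled finite chains, and do not assert extended states in one fixed infinite chain. They do not literally cover the random-phase Fourier series of Ref.~\onlinecite{dML}, which is normalized sample by sample. We have also not determined the subleading fluctuations of $\ln T$ around $-\Lambda N^{1-2H}$ for $H<1/2$, or the crossover in which $E$ tends to zero together with $1/N$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Mott} N. F. Mott and W. D. Twose, Adv. Phys. {\bf 10}, 107 (1961).
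\bibitem{Soukoulis} C. M. Soukoulis and E. N. Economou, Phys. Rev. B {\bf 24}, 5698 (1981).
\bibitem{ATAF} P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B {\bf 22}, 3519 (1980).
\bibitem{GV} M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. {\bf 4}, 391 (1959).
\bibitem{Abrikosov} A. A. Abrikosov, Solid State Commun. {\bf 37}, 997 (1981).
\bibitem{KVV} E. Kritchevski, B. Valk\'o, and B. Vir\'ag, Commun. Math. Phys. {\bf 314}, 775 (2012).
\bibitem{IK} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. {\bf 82}, 4062 (1999).
\bibitem{IKM} F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. {\bf 512}, 125 (2012).
\bibitem{dML} F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. {\bf 81}, 3735 (1998).
\bibitem{Kantelhardt} J. W. Kantelhardt, S. Russ, A. Bunde, S. Havlin, and I. Webman, Phys. Rev. Lett. {\bf 84}, 198 (2000).
\bibitem{Russ} S. Russ, J. W. Kantelhardt, A. Bunde, and S. Havlin, Phys. Rev. B {\bf 64}, 134209 (2001).
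\bibitem{GGC} A. M. Garc\'ia-Garc\'ia and E. Cuevas, arXiv:0808.3757.
\bibitem{Pires} J. P. Santos Pires, N. A. Khan, J. M. Viana Parente Lopes, and J. M. B. Lopes dos Santos, arXiv:1903.02335.
\bibitem{Hetenyi} B. Het\'enyi, L. M. Martelo, and A. L\'aszl\'offy, arXiv:2604.06400.
\bibitem{Luck} J. M. Luck, arXiv:cond-mat/0409117.
\bibitem{CFE} H. Cheraghchi, S. M. Fazeli, and K. Esfarjani, Phys. Rev. B {\bf 72}, 174207 (2005).
\bibitem{CF} H. Cheraghchi and S. M. Fazeli, arXiv:cond-mat/0609275.
\bibitem{Gneiting} T. Gneiting, J. Appl. Probab. {\bf 37}, 1104 (2000); T. Gneiting, Z. Sasv\'ari, and M. Schlather, Adv. Appl. Probab. {\bf 33}, 617 (2001).
\bibitem{Beran} J. Beran, {\it Statistics for Long-Memory Processes} (Chapman and Hall, New York, 1994).
\bibitem{Aldous} D. J. Aldous and G. K. Eagleson, Ann. Probab. {\bf 6}, 325 (1978).
\bibitem{PF} L. Pastur and A. Figotin, {\it Spectra of Random and Almost-Periodic Operators} (Springer, Berlin, 1992).
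\bibitem{Gordin} M. I. Gordin, Soviet Math. Dokl. {\bf 10}, 1174 (1969).
\bibitem{PS} P. C. B. Phillips and V. Solo, Ann. Statist. {\bf 20}, 971 (1992).
\bibitem{FGPS} J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. S\o lna, {\it Wave Propagation and Time Reversal in Randomly Layered Media} (Springer, New York, 2007).
\bibitem{Gomez} C. Gomez, arXiv:2207.06163.
\bibitem{Slepian} D. Slepian, Ann. Math. Statist. {\bf 32}, 610 (1961).
\bibitem{Thouless} D. J. Thouless, J. Phys. C {\bf 5}, 77 (1972).
\bibitem{KMS} M. Kac, W. L. Murdock, and G. Szeg\H o, J. Rational Mech. Anal. {\bf 2}, 767 (1953).
\bibitem{KVA} A. B. J. Kuijlaars and W. Van Assche, J. Approx. Theory {\bf 99}, 167 (1999).
\end{thebibliography}

\end{document}
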